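# A short proof of the classification of fixed points of the multivariate smoothing transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mentemeier described all nonnegative solutions of $X\overset{d}{=}\sum_{i\le N}T_iX_i+Q$ for random nonnegative matrices $T_i$, and proved that solutions exist in the critical case. We give a short, self-contained proof. Renewal theory is replaced by a maximum principle with an explicit barrier, and one argument covers both the homogeneous and the inhomogeneous equation. Three moment assumptions become unnecessary. The original non-critical statement omits an $L\log L$ condition, and we show that its conclusions hold exactly when this condition does.

## 1. Results

### Setting

Let $Q$ be a random vector in $\mathbb R^d_+=[0,\infty)^d$, and let $T_1,\dots,T_N$ be a random number of random nonzero $d\times d$ matrices with nonnegative entries. Their joint law is arbitrary. A *solution* is a law on $\mathbb R^d_+$ satisfying
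$$X\overset{d}{=}\sum_{i=1}^N T_iX_i+Q,$$
where the $X_i$ are i.i.d. copies of $X$, independent of $(Q,T_1,\dots,T_N)$.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\Sigma=\{u\in\mathbb R^d_+:|u|=1\}$ and $\mathbf 1=(1,\dots,1)^\top$. Let $\mu=(\mathbb EN)^{-1}\mathbb E\sum_i\delta_{T_i}$, and let $\Gamma$ be the semigroup generated by $\operatorname{supp}\mu$. A matrix is *positive* if all its entries are. The structural assumptions, which are (A0)–(A4) of [M], are:

* **(H1)** $N\ge1$ a.s. and $1<\mathbb EN<\infty$.
* **(H2)** No matrix in $\Gamma$ has a zero row or column, and $\Gamma$ contains a positive matrix.
* **(H3)** The logarithms of the Perron eigenvalues of the positive matrices in $\Gamma$ generate a dense subgroup of $\mathbb R$.

Attach independent copies $(Q(v),T_1(v),\dots,T_{N(v)}(v))$ of the data to the vertices $v$ of the Galton–Watson tree that they generate. Put $L(\emptyset)=\mathrm{Id}$ and $L(vi)=L(v)T_i(v)$. For $x\in\mathbb R^d_+$ write $x_v=L(v)^\top x$. Define
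$$m_n(t)=\mathbb E\sum_{|v|=n}\|L(v)\|^t,\qquad m(t)=\limsup_n m_n(t)^{1/n},$$
$$W_n^*=\sum_{|v|<n}L(v)Q(v),\qquad W^*=\lim_n W_n^*.$$

Suppose $m(\alpha)=1$ with $\alpha\in(0,1]$. As in [M], the Schauder–Tychonoff theorem gives a probability measure $\nu$ on $\Sigma$ and a number $\kappa>0$ with
$$\int\mathbb E\sum_i|T_iy|^\alpha\, g\Big(\frac{T_iy}{|T_iy|}\Big)\,\nu(dy)=\kappa\int g\,d\nu\qquad\text{for all } g\in C(\Sigma).$$
Set
$$H(x)=\int\langle x,y\rangle^\alpha\,\nu(dy),\qquad W_n(x)=\sum_{|v|=n}H(x_v).$$
We check in Section 2 that $W_n(x)$ is a nonnegative martingale. Let $W(x)$ be its limit, and put
$$\phi_K(x)=\mathbb E\exp\big(-KW(x)-\langle x,W^*\rangle\big),\qquad K\ge0.$$
Note that $W$ is increasing in $x$ and that $W(rx)=r^\alpha W(x)$. Finally, consider the condition
$$\mathbb E[Z\log^+Z]<\infty,\qquad\text{where } Z=\sum_{i=1}^N\|T_i\|^\alpha.\tag{L}$$

**Theorem 1.** *Assume (H1)–(H3), that $m(\alpha)=1$ with $\alpha\in(0,1]$, and that $m(s)<1$ for some $s>\alpha$. Assume either that $Q=0$, or that $\alpha<1$ and $\mathbb E|Q|^t<\infty$ for some $t>\alpha$. Then $W^*$ is a.s. finite, and each $\phi_K$ is the Laplace transform of a solution. Moreover:*

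*(a) If (L) holds, then for each $x\neq0$ we have $W(x)>0$ a.s. and $\mathbb EW(x)=H(x)\in(0,\infty)$. Every solution has Laplace transform $\phi_K$ for some $K\ge0$.*

*(b) If (L) fails, then $W(x)=0$ a.s. for each $x$, and there is a solution whose Laplace transform is none of the $\phi_K$.*

**Theorem 2.** *Assume (H1), (H2), $Q=0$, and $m(\alpha)\le1$ for some $\alpha\in(0,1]$. Then there is a solution other than $\delta_0$.*

### Relation to the original statement

The main theorem of [M] is Theorem 1.2; all numbering refers to the arXiv version. Its critical part, $m'(\alpha)=0$, is contained in Theorem 2.

Its non-critical parts assume $m'(\alpha)<0$, which gives $m(s)<1$ for some $s>\alpha$, and assert the conclusions of Theorem 1(a). They do not assume (L). The proof of Proposition 4.4 in [M] uses (L), stating that it follows from the moment assumption (A6) on $\mu$. For bounded $N$, (L) is indeed automatic, since then $Z\in L^{s/\alpha}$. In general it is not.

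**Example.** Take $N\ge2$ with $\mathbb EN<\infty$ and $\mathbb E[N\log N]=\infty$. Let $J$ be the $2\times2$ matrix with all entries $1/2$. Let $T_i=\tau_iJ$, where the $\tau_i$ are i.i.d., uniform on $[t,2t]$ and independent of $N$. Choose $t$ so that $\mathbb EN\cdot\mathbb E\tau_1^{1/2}=1$. Then $t\le1/4$, so $m(s)=\mathbb EN\cdot\mathbb E\tau_1^s$ satisfies $m(1/2)=1$ and $m'(1/2)<0$.

All of the assumptions (A0)–(A7) of [M] hold. But $Z\ge\sqrt t\,N$, so (L) fails and $W=0$. This also follows from Biggins's theorem [B], because here $W_n(x)$, $n\ge 1$, is a constant multiple of a scalar additive martingale.

So the non-critical statement is false as printed. Theorem 1(a) proves it in every case in which it is true, as part (b) shows.

### Previous work and what is new

To my knowledge, [M] contains the only proof of the classification for this class of matrices. That proof first shows that $1-\phi(r\mathbf 1)$ is of order $r^\alpha$ for the Laplace transform $\phi$ of any nontrivial homogeneous solution. This step uses a change of measure, Kesten's Markov renewal theorem in a uniform version, and a law of large numbers on stopping lines. The exact asymptotics then come from the Krein–Milman theorem and the Choquet–Deny lemma of [M2]. The inhomogeneous equation needs a further coupling and Tauberian argument.

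For $d=1$ the classification is due to Durrett and Liggett [DL], Liu [Li], Alsmeyer, Biggins and Meiners [ABM], and Alsmeyer and Meiners [AMe]. The simplest scalar proof that I know is that of Alsmeyer and Mallein [AMa]. It uses multiplicative martingales on stopping lines, tightness of renewal overshoots, and the Choquet–Deny theorem.

Grama, Mentemeier and Xiao [GMX] proved an $L\log L$ criterion for $W$ by spinal decomposition, for positive matrices with uniformly comparable entries. Uniqueness in the critical case is not part of the theorem considered here; see [KM].

We follow the outline of [AMa]: bound the solution, pass to a harmonic function, and identify that function. The new points are these.

1. The bound comes from comparison with the explicit function $\max(1,H-1)$ (Lemma 5). No renewal theory, stopping line or change of measure is needed.
2. The harmonic function is obtained by monotone iteration from $\phi_0-\phi$. This treats $Q=0$ and $Q\ne0$ together and avoids multiplicative martingales.
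3. Assumptions (A6), (A6a) and (A7) of [M] are not used, and (L) is shown to be the exact condition.

Lemma 6 is a special case of Kesten's Choquet–Deny lemma (see [M2]). We prove it directly by adapting the classical compactness argument in [F, XI.2]. The telescoping in Proposition 4 follows the scalar method of [B, DL], and the approximation in Section 5 follows [DL, Li].

Apart from Schauder–Tychonoff, we use only martingale convergence, the Perron–Frobenius, Arzelà–Ascoli and Helly theorems, the existence of one-sided stable laws, and the uniqueness and continuity theorems for Laplace transforms.

## 2. Preliminaries

Functions are Borel functions on $\mathbb R^d_+$. Monotonicity is meant weakly, for the coordinatewise order. The letters $c,C$ denote positive finite constants that may change from line to line.

By (H1),
$$\mathbb Eq^N<q\qquad(0<q<1).\tag{1}$$
By (H2), $\iota_i:=\min_{u\in\Sigma}|T_i^\top u|>0$. The norm of a nonnegative matrix $b$ is attained on $\Sigma$, so
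$$\|b\|\le|b^\top\mathbf 1|\le\sqrt d\,\|b\|,\qquad\|bT_i\|\ge\iota_i\|b\|.\tag{2}$$
Hence $m_{n+1}(t)\ge m_n(t)\,\mathbb E\sum_i\iota_i^t$. It follows that all $m_n(t)$ are finite when $m(t)$ is, and that
$$m(t)\ge\mathbb E\sum_i\iota_i^t.\tag{3}$$
Each $m_n$ is log-convex by Hölder's inequality, so $m$ is convex.

For the rest of this section and in Sections 3, 4 and 6, the hypotheses of Theorem 1 are in force. Assumption (H3) is first used in Lemma 6. By convexity we may move $s$ closer to $\alpha$. We therefore assume that $s\le2\alpha$ and, if $Q\ne0$, that $s\le1$ and $\mathbb E|Q|^s<\infty$.

**Two operators.** For $g\ge0$ and $0\le\phi\le1$ put
$$Pg(x)=\mathbb E\sum_i g(T_i^\top x),\qquad S\phi(x)=\mathbb E\Big[e^{-\langle x,Q\rangle}\prod_i\phi(T_i^\top x)\Big].$$
The operator $P$ is linear and commutes with dilations of the variable. The operator $S$ maps Laplace transforms to Laplace transforms, and a law is a solution exactly when its transform is fixed by $S$. The iterates are
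$$P^ng(x)=\mathbb E\sum_{|v|=n}g(x_v),\qquad S^n\phi(x)=\mathbb E\Big[e^{-\langle x,W_n^*\rangle}\prod_{|v|=n}\phi(x_v)\Big].$$
Since $\prod a_i-\prod b_i\le\sum(a_i-b_i)_+$ for numbers in $[0,1]$,
$$S^n\phi-S^n\psi\le P^n(\phi-\psi)_+.\tag{4}$$

**Negligible functions.** Call $g\ge0$ *negligible* if $g(x)\le C|x|^s$ for all $x$. A bounded function $g\geq 0$ that vanishes near $0$ is negligible. Fix $\rho\in(m(s),1)$. Then $m_n(s)\le C\rho^n$, so
$$P^ng(x)\le C\rho^n|x|^s\qquad\text{for negligible }g.\tag{5}$$

**Positivity.** By (H2), some product of elements of $\operatorname{supp}\mu$ is positive; let $k$ be the number of factors. The mean measure of $(L(v))_{|v|=k}$ is $(\mathbb EN)^k\mu^{*k}$, which charges every neighbourhood of this product. So there are $\varepsilon,p>0$ such that, with probability $p$, some $L(v)$ with $|v|=k$ has all entries at least $\varepsilon$. For that vertex, $x_v\ge\varepsilon|x|\mathbf 1$ for all $x$. Keeping only this vertex in $P^k$ and in $S^k$ gives
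$$P^kg(x)\ge p\,g(\varepsilon|x|\mathbf 1)\qquad\text{if }g\ge0\text{ is increasing},\tag{6}$$
$$1-\phi(x)\ge p\,\big(1-\phi(\varepsilon|x|\mathbf 1)\big)\qquad\text{if }\phi=S\phi\text{ is decreasing}.\tag{7}$$

**The function $H$.** It is continuous, increasing and $\alpha$-homogeneous, and $H(\mathbf 1)\ge1$. The definition of $\nu$ with $g(y)=\langle x,y\rangle^\alpha$ gives $PH=\kappa H$. By (6) and Cauchy–Schwarz, $c|x|^\alpha\le H(x)\le|x|^\alpha$. Then (2) shows that $\kappa^nH(\mathbf 1)=P^nH(\mathbf 1)$ lies between two constant multiples of $m_n(\alpha)$. Hence $\kappa=m(\alpha)=1$, and
$$PH=H,\qquad c|x|^\alpha\le H(x)\le|x|^\alpha.\tag{8}$$
In particular $W_n(x)$ is a martingale, and $\mathbb EW(x)\le H(x)$ by Fatou's lemma.

## 3. Existence

**Proposition 3.** *The vector $W^*$ is a.s. finite, and $1-\phi_0$ is negligible. For each $K\ge0$, $S^ne^{-KH}\to\phi_K$ pointwise, and $\phi_K$ is the Laplace transform of a solution.*

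*Proof.* The first sentence is trivial if $Q=0$. Otherwise $s\le1$, so
$$\mathbb E|W^*|^s\le\mathbb E|Q|^s\sum_nm_n(s)<\infty,\qquad 1-\phi_0(x)\le|x|^s\,\mathbb E|W^*|^s.$$

Next, $e^{-KH}$ is a Laplace transform. For a finitely supported measure $\sum_jc_j\delta_{y_j}$ in place of $\nu$, it is the transform of $\sum_j(Kc_j)^{1/\alpha}Y_jy_j$, where the $Y_j\ge0$ are i.i.d. with $\mathbb Ee^{-tY_j}=e^{-t^\alpha}$. The general case follows by weak approximation of $\nu$ and the continuity theorem.

By bounded convergence,
$$S^ne^{-KH}(x)=\mathbb E\exp\big(-KW_n(x)-\langle x,W_n^*\rangle\big)\to\phi_K(x),$$
and $S\phi_K=\phi_K$. Since $\phi_K(r\mathbf 1)\to1$ as $r\to0$, the continuity theorem shows that $\phi_K$ is the transform of a probability law. ∎

**Proposition 4.** *If (L) holds, then $\mathbb EW(x)=H(x)$ and $W(x)>0$ a.s., for each $x\ne0$.*

*Proof.* Since $W$ does not depend on $Q$, we may take $Q=0$. Let
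$$\omega(r)=\mathbb E[Z\min(1,r^\alpha Z)].$$
This function is bounded and increasing, and $\omega(0+)=0$. Put $\psi=e^{-H}$. We have $\psi\ge1-H=1-\mathbb EW_1$ and $W_1(x)\le|x|^\alpha Z$. As $e^{-t}-1+t\le\min(t,t^2)$,
$$S\psi(x)-\psi(x)\le\mathbb E\big[e^{-W_1(x)}-1+W_1(x)\big]\le|x|^\alpha\omega(|x|).$$
Apply (4) to each term of $\phi_1-\psi=\sum_{n\ge0}(S^nS\psi-S^n\psi)$ and evaluate at $rx$. This gives
$$1-r^\alpha\mathbb EW(x)\le\phi_1(rx)\le e^{-r^\alpha H(x)}+r^\alpha\,\mathbb E\sum_v|x_v|^\alpha\omega(r|x_v|).\tag{9}$$

The last expectation is finite for $r=1$. To see this, choose $\theta\in(0,1)$ with $\theta^{s-\alpha}>\rho$. Distinguishing $|y|\le\theta^n$ from $|y|>\theta^n$ gives
$$|y|^\alpha\omega(|y|)\le C\omega(\theta^n)H(y)+C\theta^{-n(s-\alpha)}|y|^s.$$
By (8) and (5), generation $n$ therefore contributes at most
$$C\omega(\theta^n)H(x)+C(\rho/\theta^{s-\alpha})^n|x|^s.$$
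This is summable, because $\sum_n\omega(\theta^n)\le C\,\mathbb E[Z(1+\log^+Z)]<\infty$.

By dominated convergence, the last expectation in (9) tends to $0$ as $r\to0$. Hence $\mathbb EW(x)\ge H(x)$, and equality follows.

For positivity, let $\pi(x)=\mathbb P(W(x)=0)=\lim_{K\to\infty}\phi_K(x)$. This is a decreasing, dilation-invariant fixed point of $S$, and $\pi(\mathbf 1)<1$. By (7), $q:=\sup_{x\ne0}\pi(x)<1$. Since $T_i^\top x\ne0$ for $x\neq0$, the equation $\pi=S\pi$ gives $q\le\mathbb Eq^N$. So $q=0$ by (1). ∎

## 4. Uniqueness

The first lemma replaces the renewal theory.

**Lemma 5 (barrier).** *There is $R>0$ such that every bounded function $g$ with $0\le g\le Pg$ satisfies*
$$g(x)\le\big(1+(R/r)^\alpha H(x)\big)\sup_{|y|\le r}g(y)\qquad\text{for all }x\text{ and all }r>0.$$

*Proof.* Let
$$U=\max(1,H-1)=H+1-\min(H,2).$$
Then $PU=H+\mathbb EN-P\min(H,2)$. By (8) and monotone convergence,
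$$P\min(H,2)(x)\ge\mathbb E\sum_i\min(c\,\iota_i^\alpha|x|^\alpha,2)\longrightarrow2\,\mathbb EN\qquad(|x|\to\infty).$$
Since $2\,\mathbb EN>\mathbb EN+1$, there is $R>0$ such that
$$PU\le H-1\le U\qquad\text{on }\{|x|>R\}.$$

Let $\gamma=\sup_{|y|\le R}g(y)$ and $w=(g-\gamma U)_+$. On $\{|x|\le R\}$ we have $w=0$, because $U\ge1$. On $\{|x|>R\}$ we have $g-\gamma U\le Pg-\gamma PU\le Pw$. Thus $w\le Pw$ everywhere.

The function $w$ is bounded and vanishes near $0$, so $w\le P^nw\to0$ by (5). Hence $g\le\gamma U\le\gamma(1+H)$, which is the claim for $r=R$. For general $r$, apply this to $x\mapsto g(rx/R)$. ∎

**Lemma 6 (harmonic functions).** *Let $F$ be increasing and subadditive, with $0\le F\le CH$ and $PF=F$. Then $F=KH$ for some $K\ge0$.*

*Proof.* We may take $C=1$. Let $\mathcal F$ be the set of all such functions. For $F\in\mathcal F$,
$$F(x)-F(y)\le F\big((x-y)_+\big)\le|x-y|^\alpha.\tag{10}$$
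By Arzelà–Ascoli and dominated convergence, $\mathcal F$ is compact for locally uniform convergence. It is invariant under the rescalings $F_t(x)=t^{-\alpha}F(tx)$, $t>0$.

Fix a positive matrix $a\in\Gamma$. Let $\lambda$ be its Perron eigenvalue, and let $e\in\Sigma$ be the Perron eigenvector of $a^\top$. For each $u\in\Sigma$, the vectors $u_n=\lambda^{-n}(a^\top)^nu$ converge to a positive multiple $u_\infty$ of $e$. We use the following observation.

> $(*)$ If $w\ge0$ is continuous, $Pw=w$ and $w(u)=0$, then $w(\lambda^nu_n)=0$ for all $n$.

Indeed, $w(x)=0$ gives $\int w(b^\top x)\,\mu(db)=0$. So the zero set of $w$ is invariant under $b^\top$ for every $b\in\operatorname{supp}\mu$, and hence for every $b\in\Gamma$.

Let $\delta$ be the maximum of $|F_\lambda(u)-F(u)|/H(u)$ over $(F,u)\in\mathcal F\times\Sigma$. By invariance under rescaling, $|F_\lambda-F|\le\delta H$ on all of $\mathbb R^d_+$, for every $F\in\mathcal F$. Take a maximizing pair $(F,u)$. For a suitable sign $\sigma=\pm1$, the observation $(*)$ applies to $w=\delta H-\sigma(F_\lambda-F)$. After division by $\lambda^{n\alpha}$ it gives
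$$F_{\lambda^{n+1}}(u_n)-F_{\lambda^n}(u_n)=\sigma\delta H(u_n).$$
By (10), it follows that
$$F_{\lambda^{n+1}}(u_\infty)-F_{\lambda^n}(u_\infty)\to\sigma\delta H(u_\infty).$$
The sequence $F_{\lambda^n}(u_\infty)$ is bounded, so $\delta=0$.

Now let $F\in\mathcal F$ be arbitrary. The set $\{t>0:F_t=F\}$ is a closed multiplicative group. We have shown that it contains the Perron eigenvalue of every positive matrix in $\Gamma$. By (H3) it is all of $(0,\infty)$, so $F$ is $\alpha$-homogeneous.

Let $K_-$ and $K_+$ be the minimum and maximum of $F/H$ on $\Sigma$. Apply $(*)$ to $F-K_-H$ and to $K_+H-F$. By homogeneity and continuity, both functions vanish at $e$. Hence $K_-=K_+$. ∎

**Proof of Theorem 1(a).** By Propositions 3 and 4, it remains to show that the Laplace transform $\phi$ of any solution is one of the $\phi_K$.

We have $\phi=S^n\phi\le S^n1\to\phi_0$. Put
$$f=1-\phi,\qquad g=\phi_0-\phi.$$
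Then $0\le g\le f$, and $f-g=1-\phi_0$ is negligible. Since $\phi_0$ and $\phi$ are both fixed by $S$, (4) gives $g\le Pg$. The function $f$ is increasing and subadditive, because $t\mapsto1-e^{-t}$ is.

*Step 1: $g\le CH$.* Suppose that $f(r\mathbf 1)/r^\alpha\to\infty$ as $r\to0$. Then $f(x)/H(x)\to\infty$ as $x\to0$, by (7) and (8). So for each $K$ we have $\phi\le1-KH\le e^{-KH}$ near $0$, which makes $(\phi-e^{-KH})_+$ negligible. By (4), (5) and Proposition 3, $\phi\le\phi_K$. Letting $K\to\infty$ gives $\phi(\mathbf 1)\le\mathbb P(W(\mathbf 1)=0)=0$, which is impossible for a Laplace transform.

Hence $f(r\mathbf 1)\le Cr^\alpha$ along some sequence $r\to0$. Since $\sup_{|y|\le r}g(y)\le f(r\mathbf 1)$, Lemma 5 along this sequence gives $g\le CH$.

*Step 2: $P^ng\uparrow KH$ for some $K\ge0$.* The sequence $P^ng$ is increasing and bounded by $CH$. Its limit $F$ satisfies $PF=F$ by monotone convergence. By (5), $F$ is also the limit of $P^nf$, so it is increasing and subadditive. Lemma 6 gives $F=KH$.

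*Step 3: $\phi=\phi_K$.* Write
$$\phi-e^{-KH}=(KH-g)-(1-\phi_0)-(e^{-KH}-1+KH).$$
All three brackets are nonnegative, and the second is negligible. So is the third, because $e^{-t}-1+t\le\min(t,t^2)\le t^{s/\alpha}$. By (4), (5) and Step 2,
$$|\phi-S^ne^{-KH}|(x)\le KH(x)-P^ng(x)+C\rho^n|x|^s\longrightarrow0.$$
Thus $\phi=\phi_K$ by Proposition 3. ∎

## 5. The critical case: proof of Theorem 2

For $j\ge2$ let $t_j=1-1/j$. Consider the weights $(t_jT_i)_{i\le N\wedge j}$, and let $m^{(j)}$ be their function $m$. These weights satisfy (H1). For large $j$ they also satisfy (H2). Indeed, their support lies in $t_j\operatorname{supp}\mu$, and some fixed vertex $v$ carries a positive matrix $L(v)$ with positive probability.

We have $m^{(j)}(\alpha)\le t_j^\alpha<1$. By (3) and Fatou's lemma,
$$\liminf_{t\downarrow0}m^{(j)}(t)\ge\mathbb E(N\wedge j)>1.$$
As $m^{(j)}$ is finite and convex on $[0,\alpha]$, there is $\alpha_j\in(0,\alpha)$ with $m^{(j)}(\alpha_j)=1$. Condition (L) holds for these weights and this exponent, since $\sum_{i\le N\wedge j}\|T_i\|^{\alpha_j}$ has at most $j$ terms, each in $L^{\alpha/\alpha_j}$.

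Propositions 3 and 4 do not use (H3), so they apply. With a suitable choice of $K$, they give Laplace transforms $\chi_j$ such that
$$\chi_j(x)=\mathbb E\prod_{i\le N\wedge j}\chi_j(t_jT_i^\top x),\qquad\chi_j(\mathbf 1)=\tfrac12.\tag{11}$$

By Helly's theorem, the corresponding laws converge vaguely along a subsequence to a measure of mass $q\le1$. Let $\chi$ be its Laplace transform. Along this subsequence $\chi_j\to\chi$ on the open cone $(0,\infty)^d$, and in particular $q\ge\chi(\mathbf 1)=\frac12$.

Each $T_i^\top$ preserves the open cone, by (H2). Convexity of $\chi_j$ gives $0\le\chi_j(t_jy)-\chi_j(y)\le1/j$. We may therefore pass to the limit in (11), and obtain $\chi=S\chi$ on the open cone.

Taking $x=r\mathbf 1$ and $r\to0$ gives $q=\mathbb Eq^N$, so $q=1$ by (1). By continuity, $\chi=S\chi$ on all of $\mathbb R^d_+$. Thus $\chi$ is the transform of a solution, and this solution is not $\delta_0$ because $\chi(\mathbf 1)=\frac12$. ∎

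## 6. Necessity of (L): proof of Theorem 1(b)

This section serves only to show that (L) excludes no valid case of the original statement.

*Degeneracy of $W$.* Suppose that $\mathbb P(W(x)>0)>0$ for some $x$, and hence for $x=\mathbf 1$. We prove (L). We may take $Q=0$.

Let $f=1-\phi_1$, so that $f\le\mathbb EW\le H$ and $f(\mathbf 1)>0$. Concavity of $1-e^{-t}$ gives $f(r\mathbf 1)\ge\min(1,r^\alpha)f(\mathbf 1)$. By (7),
$$f(x)\ge c\min(1,|x|^\alpha)\ge c\,(|x|^\alpha-|x|^s).\tag{12}$$

Consider the increasing function
$$D(x)=\mathbb E\Big(\sum_if(T_i^\top x)-1\Big)_+.$$
The equation $\phi_1=S\phi_1$ gives
$$f(x)\le\mathbb E\min\Big(1,\sum_if(T_i^\top x)\Big)=Pf(x)-D(x).$$
By telescoping, $\sum_nP^nD\le\sup_nP^nf\le H$.

By (6), (12) and (2), there is $c_1>0$ such that
$$P^kD(x)\ge p\,G(x)-C|x|^s,\qquad\text{where }G(x)=\mathbb E(c_1Z|x|^\alpha-1)_+.$$
With (5), this gives $\sum_nP^nG(\mathbf 1)<\infty$.

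For a fixed number $z\ge0$, (8) and $P^n1=(\mathbb EN)^n$ give
$$P^n\big[(c_1z|\cdot|^\alpha-1)_+\big](\mathbf 1)\ge\big(c_1zH(\mathbf 1)-(\mathbb EN)^n\big)_+.$$
Integrating against the law of $Z$ and using $H(\mathbf 1)\ge1$, we obtain
$$\mathbb E\sum_{n\geq 0}\big(c_1Z-(\mathbb EN)^n\big)_+<\infty.$$
At least $\log^+(c_1Z/2)/\log\mathbb EN$ terms of this sum are at least $c_1Z/2$. This proves (L).

*An additional solution.* Now let (L) fail, with $Q$ as in Theorem 1. We have just shown that $W=0$, so $\phi_K=\phi_0$ for all $K$.

By Theorem 2, the equation with $Q=0$ has a solution whose transform $\chi$ satisfies $\chi(\mathbf 1)<1$. The bounded martingale $\prod_{|v|=n}\chi(x_v)$ has a limit $M(x)\in[0,1]$ with mean $\chi(x)$. Hence
$$S^n\chi(x)\to\tilde\phi(x):=\mathbb E\big[e^{-\langle x,W^*\rangle}M(x)\big]\ge\phi_0(x)+\chi(x)-1.$$
In particular $\tilde\phi(r\mathbf 1)\to1$ as $r\to0$. As in Proposition 3, $\tilde\phi$ is the transform of a solution. Finally, $\tilde\phi(\mathbf 1)<\phi_0(\mathbf 1)$, because $W^*$ is finite and $\mathbb EM(\mathbf 1)<1$. ∎
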